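\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=.75in, bottom=.75in, left=1in, right=1in]{geometry}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{conj}[defn]{Conjecture}
\newtheorem{ex}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\title{Mixed Dimer Configurations and Positivity\\ for Graph LP Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the positivity conjectures of Lam and Pylyavskyy for the Laurent phenomenon algebra of an arbitrary directed graph. Every cluster variable has a positive Laurent expansion in every cluster, and every product of cluster variables is a nonnegative combination of cluster monomials. The expansions come from a cancellation-free formula in terms of mixed dimer configurations, whose multiplicities are governed by a connectivity condition on colored nodes. We also show that the cluster monomials form an atomic basis, and we give a counting rule for the coefficients in products of $Y$-variables.
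\end{abstract}

\section{Introduction}

The cluster variables of a cluster algebra are Laurent polynomials with nonnegative coefficients in every cluster \cite{LS, GHKK}. For several families this can be seen directly, because the expansions count perfect matchings; the snake graph formula for surfaces \cite{MSW} is the standard example. Lam and Pylyavskyy \cite{LP1} introduced \emph{Laurent phenomenon (LP) algebras}, in which the exchange binomials are replaced by irreducible polynomials. The Laurent phenomenon survives in this setting, but the general proofs of positivity do not apply to it.

\medskip
A basic class of examples is the class of \emph{graph LP algebras} \cite{LP2}. There is one such algebra $\cA_\Gamma$ for each directed graph $\Gamma$. Its initial exchange polynomials are linear, and it has finitely many clusters, which are indexed by nested collections of strongly connected sets. Lam and Pylyavskyy conjectured that the Laurent expansions in $\cA_\Gamma$ are positive, that the cluster monomials form a basis, and that products of cluster variables expand nonnegatively in this basis.

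\medskip
The positivity statements have so far been approached through trees. Banaian, Chepuri, Kelley and Zhang proved Laurent positivity for the rooted clusters of a tree using generalized $T$-paths \cite{BCKZ1}, and treated further cluster variables using a hypergraph version of snake graphs \cite{BCKZ2}. Dantas e Moura, Telekicherla Kandalam and Woodruff \cite{DTW} proved the basis statement for all $\Gamma$, and the nonnegativity of products when $\Gamma$ is a bidirected tree. To our knowledge, both positivity statements have remained open for general graphs.

\medskip
In this paper we prove both of them for every directed graph. We state our formula in the terminology of Musiker and Wright \cite{MW}. To describe cluster variables of type $D_n$, they let the valence of a dimer configuration vary from vertex to vertex, generate configurations by flipping tiles, and then select among these by how certain colored nodes are connected. Conditions of this last kind go back to Kenyon and Wilson \cite{KW}. Our formula has a similar description on the bipartite double of $\Gamma$, with directed cycles as tiles. Our base graph need not be planar and our valences can exceed two, so the connectivity condition is different from theirs, and we use none of their theorems. The final formula involves nodes of only one color. We prove it by proving a stronger formula for any number of colors, since removing a vertex turns a tile into a new colored set of nodes.

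\medskip
The algebraic side of the stronger formula is a cumulant of ratios of minors. The signs of these cumulants are modeled on the alternating signs in the Mayer expansion of a hard-core gas; see Scott and Sokal \cite{SS}, and Viennot \cite{V} for the related theory of heaps of cycles. Those classical expansions are infinite series in the inverse diagonal entries of a matrix. What we show is that the signs persist when the diagonal entries are replaced by cluster variables, where the expansions become finite.

\medskip
Section \ref{sec:background} recalls graph LP algebras and states the conjectures. Section \ref{sec:model} builds the model and states the expansion formula, Theorem \ref{thm:main}, which is proved in Section \ref{sec:proof}. Section \ref{sec:full} deduces Laurent positivity for all cluster variables (Theorem \ref{thm:pos}) and the results on cluster monomials (Theorem \ref{thm:atomic}). Section \ref{sec:future} lists some remaining questions.

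\section{Background}\label{sec:background}

\subsection{Graph LP Algebra Basics}

Let $\Gamma$ be a directed graph on $V=\{1,\dots,n\}$ without loops or multiple arrows. Both $i\to j$ and $j\to i$ may be present. A \textbf{cycle} is a directed cycle without repeated vertices, and a \textbf{path} is a directed path without repeated vertices, possibly consisting of one vertex. We use the same letter for a cycle or path and for its set of vertices. The \textbf{strong components} of $J\subseteq V$ are the strongly connected components of the subgraph induced on $J$, and $\one_J$ is the indicator vector of $J$.

Let $R=\zz[A_1,\dots,A_n]$ and $R_+=\zz_{\geq0}[A_1,\dots,A_n]$. Let $X_1,\dots,X_n$ be further indeterminates, and put
\begin{equation}\label{eq:y}
y_i=\frac{A_i+\sum_{i\to j}X_j}{X_i}.
\end{equation}

\begin{defn}
Let $N$ be the $n\times n$ matrix with $N_{ii}=y_i$, with $N_{ij}=-1$ if $i\to j$, and with all other entries zero. For $J\subseteq V$, let $Y_J$ be the principal minor of $N$ on $J$. We set $Y_\emptyset=1$.
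\end{defn}

In the Leibniz formula, a cycle with $\ell$ vertices contributes $(-1)^{\ell-1}(-1)^\ell=-1$. Hence
\begin{equation}\label{eq:leibniz}
Y_J=\sum_{\{C_1,\dots,C_r\}}(-1)^r\prod_{v\in J\setminus(C_1\cup\dots\cup C_r)}y_v,
\end{equation}
where the sum is over sets of pairwise disjoint cycles in $J$. If we give each $X_i$ degree $1$ and each $A_i$ degree $0$, then the part of lowest degree of $Y_J$ is $\prod_{i\in J}A_i/X_i$. In particular $Y_J\neq0$.

\begin{lemma}\label{lem:identities}
Let $J\subseteq V$ and $i\in J$.
\begin{enumerate}
\item[(a)] $Y_J$ is the product of the $Y_I$ over the strong components $I$ of $J$.
\item[(b)] $Y_J=y_iY_{J\setminus i}-\sum_{C}Y_{J\setminus C}$, where $C$ runs over the cycles in $J$ through $i$.
\item[(c)] Write $e(\pi)$ for the last vertex of a path $\pi$. Then
\[
X_iY_J=\sum_{\pi}Y_{J\setminus \pi}\Bigl(A_{e(\pi)}+\sum_{e(\pi)\to k,\ k\notin J}X_k\Bigr),
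\]
where $\pi$ runs over the paths in $J$ starting at $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from \eqref{eq:leibniz}. For (c), equation \eqref{eq:y} says that the submatrix $N_J$ sends $(X_j)_{j\in J}$ to the vector with entries $A_j+\sum_{j\to k,\,k\notin J}X_k$. The $(i,j)$ entry of the adjugate of $N_J$ is the cofactor of the position $(j,i)$. A permutation using this position has a cycle made of a path $\pi$ from $i$ to $j$ followed by that position. If $\pi$ has $\ell$ vertices, this cycle contributes $(-1)^{\ell-1}(-1)^{\ell-1}=1$ to the cofactor. So the cofactor is $\sum_\pi Y_{J\setminus\pi}$, and (c) is Cramer's rule.
\end{proof}

\begin{defn}
A collection $\mathcal S$ of nonempty strongly connected subsets of $V$ is \textbf{nested} if any two members are disjoint or comparable under inclusion, and if any pairwise disjoint members are exactly the strong components of their union. Its \textbf{support} is the union of its members. It is \textbf{maximal} if it is maximal among the nested collections with the same support.
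\end{defn}

The \textbf{graph LP algebra} $\cA_\Gamma$ is the LP algebra over $R$ whose initial seed has variables $X_i$ and exchange polynomials $A_i+\sum_{i\to j}X_j$. We will not need the mutation rule. Everything we use is contained in the following theorem, which the reader may take as the definition.

\begin{thm}[Lam--Pylyavskyy \cite{LP2}]\label{thm:LP}
The cluster variables of $\cA_\Gamma$ are the $X_i$ and the $Y_I$ with $I$ nonempty and strongly connected, and they generate $\cA_\Gamma$ over $R$. The clusters are the sets
\[
\{X_j: j\notin S\}\cup\{Y_I: I\in\mathcal S\},
\]
where $S\subseteq V$ and $\mathcal S$ is a maximal nested collection with support $S$. Each cluster is algebraically independent over $R$.
\end{thm}

\subsection{Clusters and Linear Orders}

It is convenient to describe a cluster by an ordering of its support. Given a linear order $v_1<\dots<v_m$ on $S\subseteq V$, let $S_k=\{v_1,\dots,v_k\}$, and let $I_k$ be the strong component of $S_k$ containing $v_k$. Define the \textbf{pivots}
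\[
p_{v_k}=Y_{S_k}/Y_{S_{k-1}},\qquad\text{and write}\qquad p^{d}=\prod_{v\in S}p_v^{d_v}\quad\text{for } d\in\zz^S .
\]

\begin{lemma}\label{lem:orders}
The maximal nested collections with support $S$ are exactly the collections $\{I_1,\dots,I_m\}$ obtained from linear orders on $S$. For a given order, the Laurent monomials in $Y_{I_1},\dots,Y_{I_m}$ are the same as the Laurent monomials in the pivots, and each $Y_{S_k}$ is a product of some of the $Y_{I_j}$.
\end{lemma}

\begin{proof}
A strong component of $S_k$ with largest vertex $v_j$ is also a strong component of $S_j$, so it equals $I_j$. By Lemma \ref{lem:identities}(a), $Y_{S_k}$ is therefore $Y_{I_k}$ times a product of some $Y_{I_j}$ with $j<k$. This change of variables is unitriangular, which proves the second sentence.

If $j<k$ and $I_j$ meets $I_k$, then $I_j\subseteq I_k$. Given pairwise disjoint sets among the $I_j$, the one of largest index $k$ is a strong component of $S_k$, and hence of their union. Removing it and repeating shows that $\{I_1,\dots,I_m\}$ is nested.

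Now let $\mathcal S$ be any nested collection with support $S$. List its members as $J_1,J_2,\dots$ so that no member precedes one of its proper subsets. Order $S$ so that each $J_1\cup\dots\cup J_t$ is an initial segment. The maximal sets among $J_1,\dots,J_t$ are pairwise disjoint and include $J_t$. So $J_t$ is a strong component of an initial segment, and is one of the $I_j$. Thus every nested collection with support $S$ lies in a collection of the stated form. All of these have exactly $m$ members, so they are the maximal ones.
\end{proof}

\subsection{The Positivity Conjectures}

A \textbf{cluster monomial} is a monomial, with nonnegative exponents, in the variables of one cluster. An element is \textbf{positive} in a cluster $\bx$ if it is a Laurent polynomial in $\bx$ with coefficients in $R_+$.

\begin{conj}[Lam--Pylyavskyy \cite{LP2}; see also \cite{BCKZ1,DTW}]\label{conj}
Let $\Gamma$ be a directed graph.
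\begin{enumerate}
\item[(1)] Every cluster variable of $\cA_\Gamma$ is positive in every cluster.
\item[(2)] Every product of cluster variables of $\cA_\Gamma$ is an $R_+$-linear combination of cluster monomials.
\end{enumerate}
\end{conj}

\section{Our Model}\label{sec:model}

Fix a cluster, given by a set $S$ with a linear order. After renaming the vertices we may assume that $S=[m]=\{1,\dots,m\}$ with the usual order. This section describes the expansion of $Y_J$ for $J\subseteq S$. The other cluster variables are reduced to this case in Section \ref{sec:full}.

\subsection{Obtaining a Base Graph from a Directed Graph}

\begin{defn}
The \textbf{base graph} $G$ is the bipartite graph with vertices $v^\bullet$ and $v^\circ$ for $v\in S$. It has an edge $v^\bullet v^\circ$ for each $v\in S$, called a \textbf{rung}, and an \textbf{arrow edge} $u^\circ v^\bullet$ for each arrow $u\to v$ within $S$. A cycle $C$ in $S$ determines a polygon in $G$ whose sides are alternately rungs and arrow edges. We call this polygon a \textbf{tile} and denote it also by $C$. The \textbf{top} of the tile is the largest vertex of $C$.
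\end{defn}

\subsection{Mixed Dimer Configurations and Flips}

\begin{defn}
A \textbf{mixed dimer configuration} of \textbf{valence} $d\in\zz_{\geq0}^S$ is a multiset $D$ of edges of $G$ in which $v^\bullet$ and $v^\circ$ each lie on exactly $d_v$ edges. The \textbf{minimal configuration} $M_-(d)$ consists of $d_v$ copies of the rung at each $v$. If $D$ contains every rung of a tile $C$, the \textbf{flip} at $C$ removes one copy of each of these rungs and adds one copy of each arrow edge of $C$.
\end{defn}

The arrow edges of a mixed dimer configuration form a directed multigraph with equal indegree and outdegree at each vertex, and such a multigraph decomposes into cycles. So every configuration of valence $d$ is reached from $M_-(d)$ by flips. In this language, \eqref{eq:leibniz} is a sum over the configurations of valence $\one_J$, with a sign for each flip. To remove the signs we must allow higher valences.

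\begin{defn}
Let $\bB=(B_1,\dots,B_k)$ be a list of subsets of $S$, with $k\geq1$. The sets may be empty and may overlap. We call $B_i$ the \textbf{node set of color $i$}. A configuration \textbf{has nodes $\bB$} if, for each $v$, it contains the rung at $v$ exactly $\#\{i: v\in B_i\}$ times.
\end{defn}

\subsection{Admissible Gluings}

There are in general infinitely many configurations with given nodes. We select finitely many of them by recording how their tiles and node sets can be attached to one another.

\begin{defn}
A \textbf{gluing} with nodes $\bB$ consists of the following data.
\begin{itemize}
\item A finite family of \textbf{pieces}, namely the node sets $B_1,\dots,B_k$ together with some tiles. A tile may be repeated.
\item For each $v\in S$, a permutation $\sigma_v$ of the pieces that contain $v$.
\end{itemize}
Gluings that differ only by renaming copies of the same tile are identified. The \textbf{underlying configuration} consists of the rungs of the node sets and the arrow edges of the tiles. Its valence at $v$ is the number of pieces containing $v$, and we also call this the valence of the gluing.
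\end{defn}

If $v^\bullet$ and $v^\circ$ are split into one copy for each piece containing $v$, then $\sigma_v$ is a perfect matching between the black copies and the white copies.

\begin{defn}
A \textbf{junction with label $v$} is a cycle of the permutation $\sigma_v$, possibly of length one. The \textbf{incidence graph} of a gluing has the pieces and junctions as its vertices, and joins each junction to the pieces lying on it. Two pieces are \textbf{$v$-linked} if they are equal or are joined in the incidence graph by a path whose junctions all have labels at most $v$.
\end{defn}

\begin{defn}\label{def:admissible}
A gluing is \textbf{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(G0)] The incidence graph is a tree.
\item[(G1)] Any two pieces that contain $v$ and are $v$-linked lie on the same junction with label $v$.
\item[(G2)] Every tile with top $v$ is $(v-1)$-linked to a node set or to a tile whose top is larger than $v$.
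\end{enumerate}
The \textbf{multiplicity} $\mu_{\bB}(D)$ of a configuration $D$ is the number of admissible gluings with nodes $\bB$ and underlying configuration $D$.
\end{defn}

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
Let $\Gamma$ be any directed graph, and fix a cluster with ordered support $S$. Let $J\subseteq S$ and $B=S\setminus J$. There are finitely many admissible gluings with the single node set $B$, and
\[
Y_J=Y_S\sum_{D}\mu_{B}(D)\,p^{-d(D)},
\]
where $D$ runs over the mixed dimer configurations with nodes $B$, and $d(D)$ is the valence of $D$.
\end{thm}

By Lemma \ref{lem:orders}, each $Y_S\,p^{-d}$ is a Laurent monomial in the cluster. So this is the Laurent expansion of $Y_J$.

\begin{ex}\label{ex:triangle}
Let $\Gamma$ have all six arrows on $\{1,2,3\}$, and take the cluster $\{Y_1,Y_{12},Y_{123}\}$. The tiles are $(12)$, $(13)$, $(23)$, $(123)$ and $(132)$. To expand $Y_{23}$ we take $B=\{1\}$. The configurations of nonzero multiplicity are as follows.
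\begin{center}
\begin{tabular}{l|c|c}
flipped tiles & valence & multiplicity\\ \hline
none & $(1,0,0)$ & $1$\\
$(12)$ & $(2,1,0)$ & $1$\\
$(13)$ & $(2,0,1)$ & $1$\\
$(123)$, or $(132)$ & $(2,1,1)$ & $1$ each\\
$(12),(13)$ & $(3,1,1)$ & $2$\\
$(12),(23)$ & $(2,2,1)$ & $1$\\
$(12),(123)$, or $(12),(132)$ & $(3,2,1)$ & $1$ each\\
$(12),(12),(13)$ & $(4,2,1)$ & $1$
\end{tabular}
\end{center}
The multiplicity $2$ counts the cyclic orders of the three pieces $B$, $(12)$, $(13)$ on a junction with label $1$. In the last row, the two copies of $(12)$ share a junction with label $2$; one of them is attached to $B$ and the other to $(13)$, by junctions with label $1$. Substituting $p_1=Y_1$, $p_2=Y_{12}/Y_1$ and $p_3=Y_{123}/Y_{12}$ gives
\[
Y_{23}=\frac{Y_{123}(1+Y_{12})}{Y_1Y_{12}}+\frac{(1+Y_1+Y_{12})^2}{Y_1^2\,Y_{12}}.
\]
This agrees with the relations $Y_1Y_2=Y_{12}+1$ and $Y_{12}Y_{23}=Y_2Y_{123}+(Y_2+1)^2$.
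\end{ex}

\begin{rmk}
In Example \ref{ex:triangle}, the configuration obtained by flipping only $(12)$, twice, has multiplicity zero. By (G0) and (G1), the two tiles would share a junction with label $2$. By (G2), each would be $1$-linked to $B$. The incidence graph would then contain a closed path.
\end{rmk}

\begin{rmk}
Unlike the coefficients in \cite{MW}, our multiplicities need not be powers of two. Let $\Gamma$ be a bidirected star with center $1$ and $r$ leaves, and let $B=\{1\}$. If each of the $r$ tiles is flipped once, then all $r+1$ pieces must lie on one junction with label $1$, and the multiplicity is $r!$.
\end{rmk}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We attach an algebraic quantity to every list of node sets, and show that it is the generating function of the admissible gluings. We do this by checking that both sides obey the same recursion when the largest vertex is removed.

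\subsection{Cumulants of Minors}

Let $K$ be the field of rational functions in the $A_i$ and $X_i$ over $\mathbb Q$. Let $\eta_1,\dots,\eta_m$ be commuting variables with $\eta_v^2=0$, and put $\eta_B=\prod_{v\in B}\eta_v$. For $0\leq\ell\leq m$, define a $K$-linear functional $E_\ell$ on the algebra generated by $\eta_1,\dots,\eta_\ell$ by
\[
E_\ell[\eta_B]=\frac{Y_{[\ell]\setminus B}}{Y_{[\ell]}}\qquad(B\subseteq[\ell]).
\]
Note that $E_\ell[1]=1$. Let $t_0,t_1,t_2,\dots$ be further commuting variables with $t_i^2=0$. We extend $E_\ell$ linearly over them, and write $t^T=\prod_{i\in T}t_i$. All the logarithms below are finite sums.

\begin{defn}
For a list $\bB=(B_1,\dots,B_k)$ of subsets of $[\ell]$, let $P=\prod_{i=1}^k(1-t_i\eta_{B_i})$. The \textbf{cumulant} $\kappa_\ell(\bB)$ is the coefficient of $t_1\cdots t_k$ in $-\log E_\ell[P]$.
\end{defn}

This is $(-1)^{k-1}$ times the usual joint cumulant, and it is symmetric in the $B_i$. For example,
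\begin{equation}\label{eq:small}
\kappa_\ell(B)=E_\ell[\eta_B],\qquad \kappa_\ell(B,B')=E_\ell[\eta_B]E_\ell[\eta_{B'}]-E_\ell[\eta_B\eta_{B'}].
\end{equation}
Write $\bB_T$ for the sublist indexed by $T\subseteq[k]$. Setting $t_i=0$ deletes $B_i$ from the list, so
\[
-\log E_\ell[P]=\sum_{\emptyset\neq T\subseteq[k]}t^T\kappa_\ell(\bB_T).
\]
Adjoin one more set $B\subseteq[\ell]$, with variable $t_0$, and take the coefficient of $t_0$ in $-\log\bigl(E_\ell[P]-t_0E_\ell[\eta_BP]\bigr)$. This gives
\begin{equation}\label{eq:ratio}
\frac{E_\ell[\eta_BP]}{E_\ell[P]}=\sum_{T\subseteq[k]}t^T\kappa_\ell(B,\bB_T).
\end{equation}

Let $W_\ell(\bB)$ be the sum of $p^{-d}$ over the admissible gluings with nodes $\bB$ whose tiles lie in $[\ell]$, where $d$ is the valence of the gluing.

\begin{thm}\label{thm:colors}
For every $\ell$ and every nonempty list $\bB$ of subsets of $[\ell]$, the sum $W_\ell(\bB)$ is finite and equals $\kappa_\ell(\bB)$.
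\end{thm}

By \eqref{eq:small}, Theorem \ref{thm:main} is the case of one color with $\ell=m$.

\subsection{Removing the Largest Vertex}

Fix $\ell\geq1$ and a list $\bB=(B_1,\dots,B_k)$ of subsets of $[\ell]$. Let
\[
L=\{i\in[k]:\ell\in B_i\},
\]
and let $\mathcal C$ be the set of tiles with top $\ell$. A \textbf{cyclic partition} $(T_1,\dots,T_r)$ of $[k]$ is an ordered partition of $[k]$ into $r\geq1$ nonempty blocks, taken up to cyclic rotation.

\begin{defn}
Let $f$ be a symmetric function of lists of subsets of $[\ell-1]$. For nonempty $T\subseteq[k]$, put
\[
\psi_f(T)=
\begin{cases}
\displaystyle\sum_{C\in\mathcal C}f(C\setminus\ell,\ \bB_T)&\text{if }T\cap L=\emptyset,\\[3ex]
f(B_i\setminus\ell,\ \bB_{T\setminus i})&\text{if }T\cap L=\{i\},\\[1ex]
0&\text{if }|T\cap L|\geq2.
\end{cases}
\]
Define
\begin{equation}\label{eq:rec}
(\mathcal Rf)(\bB)=\varepsilon+\sum_{(T_1,\dots,T_r)}p_\ell^{-r}\,\psi_f(T_1)\cdots\psi_f(T_r),
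\end{equation}
where the sum is over the cyclic partitions of $[k]$, and where $\varepsilon=f(\bB)$ if $L=\emptyset$ and $\varepsilon=0$ otherwise.
\end{defn}

No minus sign occurs in \eqref{eq:rec}. In the first case of the definition of $\psi_f$, a tile becomes a node set of a new color. This is why the induction needs more than one color.

\begin{lemma}\label{lem:algebra}
We have $\kappa_\ell(\bB)=(\mathcal R\kappa_{\ell-1})(\bB)$.
\end{lemma}

\begin{proof}
Write $E=E_{\ell-1}$ and $q=1/p_\ell=Y_{[\ell-1]}/Y_{[\ell]}$. Let $Z=\sum_{C\in\mathcal C}\eta_{C\setminus\ell}$. For $B\subseteq[\ell-1]$, the product $\eta_{C\setminus\ell}\,\eta_B$ vanishes exactly when $C$ meets $B$. So Lemma \ref{lem:identities}(b) gives
\[
\frac{Y_{[\ell]\setminus B}}{Y_{[\ell-1]}}=y_\ell E[\eta_B]-E[Z\eta_B].
\]
The case $B=\emptyset$ says that $y_\ell=p_\ell+E[Z]$. Substituting this for $y_\ell$ and multiplying by $q$, we obtain
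\[
E_\ell[\eta_B]=E[\eta_B]-q\bigl(E[Z\eta_B]-E[Z]E[\eta_B]\bigr).
\]
Directly from the definition, we also have $E_\ell[\eta_\ell\eta_B]=qE[\eta_B]$.

Put $P_0=\prod_{i\notin L}(1-t_i\eta_{B_i})$ and $U=\sum_{i\in L}t_i\eta_{B_i\setminus\ell}$. Since $\eta_\ell^2=0$, we have $P=P_0-\eta_\ell UP_0$, and neither $P_0$ nor $U$ involves $\eta_\ell$. The two formulas above give
\[
E_\ell[P]=E[P_0]\,(1-q\Psi),\qquad\text{where}\qquad
\Psi=\frac{E[ZP_0]}{E[P_0]}-E[Z]+\frac{E[UP_0]}{E[P_0]}.
\]
Expand both fractions by \eqref{eq:ratio}. The term $T=\emptyset$ of the first fraction is $E[Z]$, which cancels. What remains is
\[
\Psi=\sum_{\emptyset\neq T\subseteq[k]}t^T\,\psi_{\kappa_{\ell-1}}(T).
\]
Taking logarithms,
\[
-\log E_\ell[P]=-\log E[P_0]+\sum_{r\geq1}\frac{q^r\Psi^r}{r}.
\]
The coefficient of $t_1\cdots t_k$ in $-\log E[P_0]$ is $\kappa_{\ell-1}(\bB)$ if $L=\emptyset$, and is zero otherwise. Its coefficient in $\Psi^r$ is a sum over the ordered partitions of $[k]$ into $r$ nonempty blocks. Cyclic rotation acts freely on these, so division by $r$ gives the sum over cyclic partitions in \eqref{eq:rec}.
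\end{proof}

\begin{lemma}\label{lem:gluing}
Suppose that $W_{\ell-1}$ is a finite sum for every list. Then so is $W_\ell$, and $W_\ell(\bB)=(\mathcal RW_{\ell-1})(\bB)$.
\end{lemma}

\begin{proof}
The admissible gluings in which no piece contains $\ell$ exist only if $L=\emptyset$, and in that case they contribute $W_{\ell-1}(\bB)$. This accounts for $\varepsilon$.

Consider an admissible gluing in which exactly $r\geq1$ pieces contain $\ell$. By (G0) all pieces are $\ell$-linked, so by (G1) these $r$ pieces lie on one junction with label $\ell$. Deleting this junction breaks the incidence tree into $r$ subtrees, which $\sigma_\ell$ arranges in a cyclic order. Each subtree has exactly one piece containing $\ell$, which we call its \emph{head}. Two pieces are $(\ell-1)$-linked exactly when they lie in the same subtree.

Let $T_j$ be the set of colors occurring in the $j$th subtree. We claim that $T_j\neq\emptyset$. This is clear if the head is a node set. If the head is a tile, then its top is $\ell$ and no tile has a larger top, so (G2) for this tile says precisely that $T_j\neq\emptyset$. Hence $(T_1,\dots,T_r)$ is a cyclic partition of $[k]$.

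Now delete $\ell$ from each head, and regard the result as a node set. There are two cases.
\begin{itemize}
\item If the head is a tile $C\in\mathcal C$, then $T_j\cap L=\emptyset$, and the subtree becomes a gluing in $[\ell-1]$ with nodes $(C\setminus\ell,\bB_{T_j})$.
\item If the head is $B_i$, then $T_j\cap L=\{i\}$, and the subtree becomes a gluing in $[\ell-1]$ with nodes $(B_i\setminus\ell,\bB_{T_j\setminus i})$.
\end{itemize}
For $v<\ell$, a path through junctions with labels at most $v$ stays in one subtree. So condition (G1) at $v$ holds for the original gluing if and only if it holds in each subtree. The same is true of (G2) for tiles with top $v<\ell$. Indeed, a head is an allowed target in (G2) both before the change, as a node set or a tile with top $\ell$, and after it, as a node set. So the $r$ new gluings are admissible.

Conversely, take a cyclic partition in which each block meets $L$ at most once. For each block take an admissible gluing of the corresponding type above, together with a choice of $C$ in the first case. Restore the heads, and join them by one junction with label $\ell$ in the given cyclic order. The result satisfies (G0). It satisfies (G1) at $\ell$ because there is only one junction with label $\ell$, and (G2) for tiles with top $\ell$ because the blocks are nonempty. The remaining conditions hold by the previous paragraph.

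These constructions are mutually inverse. The identification of copies of a tile causes no overcounting, since the subtrees are distinguished by their colors and each has a unique head. Finally, the valence at $\ell$ is $r$, and the valence at each $v<\ell$ is the sum of the valences of the $r$ smaller gluings. Summing the weights gives \eqref{eq:rec}, which is a finite sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colors}]
We use induction on $\ell$. If $\ell=0$, then all the node sets are empty, and there are no tiles or junctions. By (G0), $W_0(\bB)$ is $1$ for $k=1$ and is $0$ for $k\geq2$. Since $-\log\prod_i(1-t_i)=\sum_it_i$, the same is true of $\kappa_0(\bB)$. The inductive step follows from Lemmas \ref{lem:algebra} and \ref{lem:gluing}.
\end{proof}

\begin{rmk}\label{rmk:weights}
The only property of the minors used in this section, apart from their nonvanishing, is Lemma \ref{lem:identities}(b). Let $N$ instead have indeterminate diagonal entries and off-diagonal entries $-w_{ij}$. Then Lemma \ref{lem:identities}(b) holds with each cycle $C$ weighted by the product $w(C)$ of the $w_{ij}$ along it. The same proof, with $Z=\sum_C w(C)\eta_{C\setminus\ell}$, gives Theorem \ref{thm:main} with a factor $w(C)$ for each tile. Thus every principal minor of such a matrix is a Laurent polynomial in the leading principal minors, with coefficients in $\zz_{\geq0}[w_{ij}]$. This refines the classical fact \cite{FP} that a real matrix with nonpositive off-diagonal entries and positive leading principal minors has all principal minors positive.
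\end{rmk}

\section{Laurent Expansions and Cluster Monomials}\label{sec:full}

\subsection{Expansions of All Cluster Variables}

\begin{thm}\label{thm:pos}
For every directed graph $\Gamma$, every cluster variable of $\cA_\Gamma$ is positive in every cluster.
\end{thm}

\begin{proof}
Fix a cluster with ordered support $S$. We show that all the $X_i$ and all the $Y_J$ are positive in it. For $J\subseteq S$ this is Theorem \ref{thm:main}, and for $i\notin S$ the variable $X_i$ belongs to the cluster.

Let $i\in S$. Apply Lemma \ref{lem:identities}(c) with $J=S$, and then Theorem \ref{thm:main} with the vertices of a path as node set. This gives
\[
X_i=\sum_{\pi}\Bigl(A_{e(\pi)}+\sum_{e(\pi)\to k,\ k\notin S}X_k\Bigr)\sum_D\mu_\pi(D)\,p^{-d(D)},
\]
where $\pi$ runs over the paths in $S$ starting at $i$. So every $X_i$ is positive.

For general $J$ we use induction on $|J\setminus S|$. If this number is positive, choose $i\in J\setminus S$. By Lemma \ref{lem:identities}(c),
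\[
Y_J=\frac1{X_i}\sum_{\pi}Y_{J\setminus\pi}\Bigl(A_{e(\pi)}+\sum_{e(\pi)\to k,\ k\notin J}X_k\Bigr).
\]
The denominator $X_i$ belongs to the cluster, and each $X_k$ is positive. Each path $\pi$ contains $i$, so $Y_{J\setminus\pi}$ is positive by induction.
\end{proof}

This proves Conjecture \ref{conj}(1). No subtraction occurs in the proof, so it also produces the expansions.

\subsection{Cluster Monomials}

For $d\in\zz_{\geq0}^V$, define
\[
Y^{(d)}=\prod_{j\geq1}Y_{\{v\,:\,d_v\geq j\}} .
\]
The fact that cluster monomials form a basis is due to \cite{DTW}. We include a short proof for completeness.

\begin{prop}\label{prop:basis}
The cluster monomials are the elements $X^aY^{(d)}$ with $a,d\in\zz_{\geq0}^V$ of disjoint supports. They form a basis of $\cA_\Gamma$ over $R$.
\end{prop}

\begin{proof}
Given $a$ and $d$, order the support $S$ of $d$ so that $d$ is weakly decreasing. The level sets of $d$ are then initial segments, so $X^aY^{(d)}$ is a monomial in the resulting cluster by Lemma \ref{lem:orders}.

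Conversely, consider a product of variables $Y_I$ from a nested collection, with repetitions allowed, and let $d$ be the sum of the vectors $\one_I$. The maximal sets $I$ that occur are the strong components of the support of $d$. Remove one copy of each. By Lemma \ref{lem:identities}(a) and induction on the number of factors, the product is $Y^{(d)}$.

The part of lowest degree of $X^aY^{(d)}$ is $A^dX^{a-d}$, and $a-d$ determines the pair $(a,d)$. This proves linear independence.

By \eqref{eq:leibniz}, $\cA_\Gamma$ is spanned over $R$ by the monomials $X^ay^d$. We show that these lie in the span of the cluster monomials, by induction on $\sum_v d_v$. If $a_i$ and $d_i$ are both positive, we lower this sum by replacing $X_iy_i$ with $A_i+\sum_{i\to j}X_j$. Otherwise $X^aY^{(d)}$ is a cluster monomial, and by \eqref{eq:leibniz} it differs from $X^ay^d$ by terms with a smaller sum.
\end{proof}

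For cluster algebras, the next statement is known as the proper Laurent monomial property \cite{CIL}. It is known in that setting that it can be derived from positivity \cite{CL}.

\begin{lemma}\label{lem:proper}
Let $\bx$ be a cluster, and let $M'$ be a cluster monomial that is not a monomial in $\bx$ with nonnegative exponents. Then every term in the Laurent expansion of $M'$ in $\bx$ has a negative exponent.
\end{lemma}

\begin{proof}
Let $M'$ be a monomial in the cluster $\bx'$. Suppose that its expansion in $\bx$ has a term $A^\alpha M$ with nonzero coefficient, where $M$ is a monomial in $\bx$ with nonnegative exponents.

Assign arbitrary positive real values to the $A_i$ and to the variables of $\bx'$. By Theorem \ref{thm:pos}, the variables of $\bx$ then take positive values. By the same theorem, the expansion of $M'$ in $\bx$ has nonnegative integer coefficients. Hence $A^\alpha M\leq M'$ at every such point.

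Now $A^\alpha M/M'$ is a Laurent polynomial in the $A_i$ and $\bx'$ with nonnegative coefficients, and we have shown that it is bounded on the positive orthant. Each of its monomials is then bounded there, and so is constant. Thus $A^\alpha M$ is a scalar multiple of $M'$. Proposition \ref{prop:basis} gives $M=M'$, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:atomic}
Let $f\in\cA_\Gamma$, and write $f=\sum_Mc_MM$ in the basis of cluster monomials.
\begin{enumerate}
\item[(a)] If $M$ is a monomial in the cluster $\bx$, then $c_M$ is the coefficient of $M$ in the Laurent expansion of $f$ in $\bx$.
\item[(b)] The element $f$ is positive in every cluster if and only if every $c_M$ lies in $R_+$.
\item[(c)] Every product of cluster variables is an $R_+$-linear combination of cluster monomials.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:proper}, $M$ does not occur in the expansion in $\bx$ of any other cluster monomial. This proves (a), and hence the forward implication in (b). The reverse implication follows from Theorem \ref{thm:pos}. A product of cluster variables is positive in every cluster by the same theorem, so (c) follows from (b).
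\end{proof}

Part (c) is Conjecture \ref{conj}(2). Part (b) says that the cluster monomials form an \textbf{atomic basis}. It is the analogue for graph LP algebras of the theorems of Sherman and Zelevinsky \cite{SZ} in rank two and of Cerulli Irelli \cite{CI} in types $A$, $D$ and $E$. Combining part (a) with the model gives a rule for the coefficients.

\begin{cor}\label{cor:rule}
Let $J_1,\dots,J_r\subseteq V$ and $d\in\zz_{\geq0}^V$, and order $V$ so that $d$ is weakly decreasing. The coefficient of $Y^{(d)}$ in $Y_{J_1}\cdots Y_{J_r}$ is the number of $r$-tuples of admissible gluings, with node sets $V\setminus J_1,\dots,V\setminus J_r$ respectively, whose valences add up to $r\one_V-d$.
\end{cor}

\begin{proof}
In the cluster given by this order on $V$, we have $Y^{(d)}=p^d$ and $Y_V=p^{\one_V}$. Apply Theorem \ref{thm:atomic}(a) and Theorem \ref{thm:main}.
\end{proof}

\begin{ex}
A node set on its own is an admissible gluing. So for any $I,J\subseteq V$, the coefficient of $Y_{I\cup J}Y_{I\cap J}$ in $Y_IY_J$ is at least one. Therefore $Y_IY_J-Y_{I\cup J}Y_{I\cap J}$ is a nonnegative combination of cluster monomials. For the triangle of Example \ref{ex:triangle}, with $I=\{1,2\}$ and $J=\{2,3\}$, this difference is $Y_2^2+2Y_2+1$.
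\end{ex}

\section{Future Directions}\label{sec:future}

Our results concern graph LP algebras, and we make no claim about positivity for LP algebras in general. The proof relies on each minor being linear in each diagonal entry. It would be interesting to know whether a recursion like \eqref{eq:rec} exists when the initial exchange polynomials have higher degree.

\medskip
A second question concerns the shape of the expansions. In \cite{MW}, the valences are read off from the denominator vector of the cluster variable. Here the valence varies from term to term, and we do not know a description of the vectors that occur which avoids gluings. Such a description would determine the Newton polytopes of the expansions in Theorem \ref{thm:main}.

\medskip
Finally, in the cases treated in \cite{BCKZ1,BCKZ2}, admissible gluings are equinumerous with the $T$-paths and matchings used there, since both count the terms of the same Laurent polynomial. An explicit bijection might suggest a natural partial order on gluings.

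\end{document}
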